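\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresult}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}

\title{A Hartman--Grobman theorem for delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Existing Hartman--Grobman theorems for delay differential
equations linearize only a part of the dynamics near a hyperbolic
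equilibrium. We decide when the whole semiflow can be linearized on a
full neighborhood in the space of continuous history segments. First,
we show that if the coefficient of the largest delay in the linear part
is singular, then some $C^1$ nonlinearity cannot be removed by any
homeomorphism. Then we prove that if this coefficient is regular, every
$C^1$ nonlinearity can be removed. The construction also gives the
reduction principle for non-hyperbolic equilibria with parameters.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 34K17, 34K19, 37C15

\noindent\textbf{Key words.} delay differential equations,
Hartman--Grobman theorem, topological conjugacy, reduction principle

\section{Introduction}\label{sec:intro}
Close to a hyperbolic equilibrium, an ordinary differential equation is
topologically conjugate to its linearization \cite{G59,H60}. Close to
any other equilibrium it is conjugate to the product of the flow on a
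center manifold and a linear saddle \cite{Sh72,P75}. Local bifurcation
theory rests on these two facts. We ask whether they remain true for a
delay differential equation (DDE)
\begin{equation}\label{eq:dde}
  \dot x(t)=f(x_t),\qquad x_t(\theta)=x(t+\theta),
\end{equation}
where $f$ is a $C^1$ map from a neighborhood of $0$ in
$X=C([-1,0];\R^n)$ to $\R^n$, and $f(0)=0$. Time has been scaled so that
the largest delay is $1$. The derivative $L=Df(0)$ has the form
\begin{equation}\label{eq:L}
  L\phi=\int_{[0,1]}\dd\eta(\theta)\,\phi(-\theta)=B\phi(-1)+L_0\phi,
  \qquad B=\eta(\{1\}),
\end{equation}
where $\eta$ is an $n\times n$ matrix of finite measures and $L_0$ is
the integral over $[0,1)$. One calls $L$ \emph{atomic at $-1$} if $B$ is
regular, and \emph{hyperbolic} if no root of
$\det(\lambda I-\int e^{-\lambda\theta}\dd\eta(\theta))$ lies on the
imaginary axis. The textbooks \cite{DGLW95,HL93} contain the general
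theory. A counterpart of the Hartman--Grobman theorem should provide a
homeomorphism that
\begin{itemize}
\item[(i)] is defined on a full neighborhood of $0$ in $X$,
\item[(ii)] maps solutions of \eqref{eq:dde} to solutions of
  $\dot y(t)=Ly_t$ without changing time, and
\item[(iii)] needs no spectral gaps or non-resonance conditions beyond
  hyperbolicity.
\end{itemize}

The classical proofs, including those in Banach spaces
\cite{Pu69,P73}, sum or integrate the nonlinearity along the past of a
point. Most history segments have no past, because solutions of
\eqref{eq:dde} gain a derivative in the first unit of time. Earlier work
therefore gives up (i) or settles for a partial linearization. Sternberg
\cite{St93} treats the dynamics restricted to the global attractor.
Partial results were obtained by Aulbach and Garay \cite{AG94} for
noninvertible maps, and by Farkas \cite{F01}, Barreira and Valls
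\cite{BV20}, and Casta\~neda and Elorreaga \cite{CE25} for DDEs.
Invariant foliations \cite{CHT97,BH25} project the semiflow onto a
finite-dimensional flow, but do not linearize it along the
infinite-dimensional fibers. The reduction principle for DDEs is known
as a statement about stability (see \cite{Stu15}). For some parabolic
equations, Lu \cite{L91} and Bates and Lu \cite{BL94} obtain a full
conjugacy from an infinite sequence of large spectral gaps. This route
is closed already for $\dot y(t)=-y(t-1)$, where the gaps between the
real parts of the roots tend to zero.

We show that the matrix $B$ decides the question.

\begin{mainresult}
For hyperbolic $L$ the following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] $L$ is atomic at $-1$.
\item[\textup{(b)}] For every $C^1$ map $f$ with $f(0)=0$ and $Df(0)=L$,
  the semiflow of \eqref{eq:dde} is conjugate to the semiflow of
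  $\dot y(t)=Ly_t$ on a neighborhood of $0$ in $X$.
\end{itemize}
\end{mainresult}

If $B$ is regular then every solution of the linear equation does have
a past, provided that we allow this past to be a distribution
(\S\ref{sec:back}). If $B$ is singular then (b) fails
(\S\ref{sec:obstr}). The main step, in \S\ref{sec:ext}, is a cut-off
that lets the nonlinearity act on distributions without increasing its
Lipschitz constant. After this modification the classical fixed point
argument applies again. In \S\ref{sec:center} we drop hyperbolicity and
prove the reduction principle with parameters. Equations of higher
order and equations with periodic coefficients need more notation, and
are treated in Appendix~\ref{sec:gen}.

Condition (a) holds on an open and dense set of linear parts. For the
scalar feedback equation $\dot x(t)=-\mu x(t)+F(x(t-1))$ with an
equilibrium $x_*$ it reads $F'(x_*)\neq0$. This is automatic at a Hopf
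point. Thus, the planar flow on the center manifold determines the
semiflow of such an equation near a Hopf point up to conjugacy, for all
nearby initial histories.

\section{Backward continuation for an atomic linear part}\label{sec:back}
We use the maximum norm $|\cdot|$ on $\R^n$ and $\|\cdot\|$ on $X$, and
set $\|z\|_{C^1}=\max\{\|z\|,\|\dot z\|\}$. For a globally Lipschitz map
$g:X\to\R^n$ we denote by $\Phi^g_t$ the semiflow of
\begin{equation}\label{eq:semi}
  \dot x(t)=Lx_t+g(x_t).
\end{equation}
The linear semiflow is $T_t=\Phi^0_t$.

\begin{definition}\label{def:conj}
A homeomorphism $h:U\to V$ between open subsets of $X$ \emph{conjugates}
a local semiflow $\Phi$ to a local semiflow $\Pi$ if the following holds
for all $\phi\in U$ and $t\geq0$. We have $\Phi_s\phi\in U$ for all
$s\in[0,t]$ if and only if $\Pi_sh(\phi)\in V$ for all $s\in[0,t]$, and
in this case $h(\Phi_t\phi)=\Pi_th(\phi)$. The two semiflows are
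\emph{conjugate near $0$} if such an $h$ exists with $0\in U$ and
$h(0)=0$.
\end{definition}

Restrictions of conjugacies to smaller open sets, their inverses and
their compositions are again conjugacies.

In this section $B$ is regular and $\beta=|B^{-1}|$. Given
$\eps<1/\beta$, we fix an integer $k\geq3$ so large that
\begin{equation}\label{eq:kappa}
  \kappa:=\beta\left[\,|\eta|\big([1-1/k,1)\big)+\eps\,\right]<1,
\end{equation}
where $|\eta|$ is the total variation measure of $\eta$. The first lemma
is a quantitative form of the classical theorem on backward
continuation (\cite{Ha69}, \cite[\S2.5]{HL93}). We prove it by cutting
$[-1,0]$ into $k$ pieces, on each of which the problem is a contraction.
The same device is used for eigenvalue problems in \cite{SS11}.

\begin{lemma}[Time-$1$ map]\label{lem:one}
Let $g$ and $\hat g$ have Lipschitz constant $\eps<1/\beta$. Then
$\Phi^g_1$ is a bijection from $X$ onto
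\[
  \mathcal M_g=\{z\in C^1([-1,0];\R^n):\dot z(0)=Lz+g(z)\}.
\]
If $x$ and $\hat x$ solve \eqref{eq:semi} for $t\in[0,1]$ with
nonlinearities $g$ and $\hat g$, and if
$d=\max_{t\in[0,1]}|g(x_t)-\hat g(x_t)|$, then
\begin{equation}\label{eq:bilip}
  \|x_1-\hat x_1\|_{C^1}\leq C\,(\|x_0-\hat x_0\|+d),\qquad
  \|x_0-\hat x_0\|\leq C\,(\|x_1-\hat x_1\|_{C^1}+d).
\end{equation}
The constant $C$ depends only on $L$ and $\eps$.
\end{lemma}
\begin{proof}
The map $\Phi_1^g$ takes values in $\mathcal M_g$, and the first
estimate follows from Gronwall's inequality. Let $z\in\mathcal M_g$. A
continuous function $x$ on $[-1,1]$ with $x_1=z$ solves \eqref{eq:semi}
on $[0,1]$ if and only if
\begin{equation}\label{eq:backfix}
  x(t)=B^{-1}\left[\dot z(t)-L_0x_{t+1}-g(x_{t+1})\right]
  \quad\mbox{for $t\in[-1,0]$.}
\end{equation}
At $t=0$ this is the condition $z\in\mathcal M_g$. Set $t_i=-i/k$ and
$J_i=[t_{i+1},t_i]$. Suppose that $x$ is known on $[t_i,1]$ and
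satisfies \eqref{eq:backfix} on $[t_i,0]$. The right-hand side of
\eqref{eq:backfix} maps the continuous functions on $J_i$ that have the
known value at $t_i$ into themselves. A change of $x$ on $J_i$ changes
$x_{t+1}$, for $t\in J_i$, only on $[-1,-1+1/k]$. Hence, this map is a
contraction with constant $\kappa$, and $x$ extends uniquely to $J_i$.
After $k$ steps we have found the unique preimage $x_0$ of $z$.

Subtracting the equations \eqref{eq:backfix} for $x$ and $\hat x$ gives
\[
  (1-\kappa)\max_{J_i}|x-\hat x|\leq\beta\Big[\|x_1-\hat x_1\|_{C^1}+d+
  \big(|\eta|([0,1])+\eps\big)\max_{[t_i,1]}|x-\hat x|\Big].
\]
Induction on $i$ yields the second estimate.
\end{proof}

As a consequence, only the values of $g$ on Lipschitz continuous
segments matter for the conjugacy class. For $r>0$ let
\begin{align*}
  K_r&=\{\phi\in X:\ \|\phi\|\leq r,\ \mbox{$\phi$ has Lipschitz
  constant at most $r$}\},\\
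  U_g(r)&=\{\phi\in X:\ \|\Phi^g_1\phi\|_{C^1}<r\}.
\end{align*}

\begin{corollary}\label{cor:transfer}
Let $g$ and $\hat g$ have Lipschitz constant $\eps<1/\beta$ and agree on
$K_r$. Then
\[
  \Theta=(\Phi^{\hat g}_1)^{-1}\Phi^g_1:\ U_g(r)\to U_{\hat g}(r)
\]
conjugates $\Phi^g$ to $\Phi^{\hat g}$. If $g$ and $\hat g$ are jointly
continuous in $\phi$ and a parameter $\alpha$, then the condition
$\phi\in U_g(r)$ is open in $(\alpha,\phi)$, and $\Theta$ and
$\Theta^{-1}$ are jointly continuous.
\end{corollary}
\begin{proof}
The sets $\mathcal M_g$ and $\mathcal M_{\hat g}$ have the same
intersection with the ball $\|z\|_{C^1}<r$, because this ball lies in
$K_r$. By Lemma~\ref{lem:one}, $\Theta$ is a homeomorphism. The
statements about parameters follow from \eqref{eq:bilip}, since the
segments $x_t$, $t\in[0,1]$, form a compact set.

Suppose that $\Phi^g_s\phi\in U_g(r)$ for $s\in[0,t]$. Then
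$\Phi^g_{1+s}\phi$ lies in $K_r$ for these $s$, so it is also a
trajectory of $\Phi^{\hat g}$. Thus,
\[
  \Phi^g_1\Phi^g_s\phi=\Phi^{\hat g}_s\Phi^g_1\phi=
  \Phi^{\hat g}_1\Phi^{\hat g}_s\Theta\phi.
\]
This says that $\Phi^{\hat g}_s\Theta\phi$ lies in $U_{\hat g}(r)$ and
equals $\Theta\Phi^g_s\phi$. The converse follows by exchanging $g$ and
$\hat g$.
\end{proof}

\paragraph{The past of a linear solution.}
Since $Ly_t=(\eta*y)(t)$, the linear equation
\begin{equation}\label{eq:lin}
  \dot y=\eta*y
\end{equation}
makes sense for every distribution $y\in\D'(\R;\R^n)$. Let $\D'_-$ be
the space of distributions whose support is bounded above. Convolution
is defined and associative on $\D'_-$, and
$\max\supp(a*b)\leq\max\supp a+\max\supp b$.

\begin{lemma}[Linear continuation]\label{lem:lin}
\begin{itemize}
\item[\textup{(a)}] The measure $\eta$ has a convolution inverse
  $\eta^{-1}$, which is a locally finite measure supported in
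  $(-\infty,-1]$. The distribution $\delta_0'I-\eta$ has a convolution
  inverse $E$ supported in $(-\infty,-1]$.
\item[\textup{(b)}] For every $\phi\in X$ there is exactly one solution
  $Y\phi\in\D'(\R;\R^n)$ of \eqref{eq:lin} that agrees on $(-1,\infty)$
  with the classical solution starting from $\phi$. The map $Y$ is
  linear and continuous, and $YT_t\phi=(Y\phi)(t+\cdot)$ for $t\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $\eta=B\delta_1*(\delta_0I-\rho)$ with
$\rho=-B^{-1}\delta_{-1}*\eta|_{[0,1)}$. The measure $\rho$ is carried
by $[-1,0)$, so $\int e^{\omega s}\dd|\rho|(s)<1$ for large $\omega$.
The measures on $(-\infty,0]$ with this weighted norm form a Banach
algebra. In it, the Neumann series inverts $\delta_0I-\rho$, and this
gives $\eta^{-1}$. Now set
\[
  E=-\sum_{j=0}^\infty\frac{\dd^j}{\dd t^j}\,(\eta^{-1})^{*(j+1)}.
\]
The $j$th term is supported in $(-\infty,-j-1]$, so the sum is locally
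finite. Convolution with $\delta_0'I-\eta$, from either side, telescopes
to $\delta_0I$.

(b) Let $y^\phi$ be the classical solution on $[-1,\infty)$, extended by
zero to the left. The distribution $b^\phi=\dot y^\phi-\eta*y^\phi$ is
supported in $[-1,0]$. Hence, $Y\phi=y^\phi-E*b^\phi$ solves
\eqref{eq:lin} on $\R$ and equals $y^\phi$ on $(-1,\infty)$. This formula
is linear and continuous in $\phi$. The difference of two such solutions
lies in $\D'_-$ and is annihilated by $\delta_0'I-\eta$. Convolving with
$E$ shows that it is zero. Uniqueness implies the last identity.
\end{proof}

\section{The obstruction to linearization}\label{sec:obstr}
We say that a semiflow has \emph{extinction near $0$} if every
neighborhood of $0$ contains a piece of trajectory that starts at some
$\phi\neq0$ and ends at $0$. A conjugacy near $0$ preserves this
property. The following theorem shows that (b) implies (a) in the Main
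Result.

\begin{theorem}\label{thm:obstr}
Let $B$ be singular. Then there is a $C^1$ map $f$ with $f(0)=0$ and
$Df(0)=L$ such that exactly one of \eqref{eq:dde} and \eqref{eq:lin} has
extinction near $0$.
\end{theorem}
\begin{proof}
\emph{Case 1: all $T_t$ are injective.} Then \eqref{eq:lin} has no
extinction. Choose $v\neq0$ with $Bv=0$, and a linear functional $\ell$
on $\R^n$ with $\ell v=1$. For $0\leq s<1$ define
\[
  q(s^2)=-\int_{[0,1]}(\theta+s-1)_+^2\,\dd\eta(\theta)\,v,
\]
and set $q=0$ on $(-\infty,0)$. For $0<s<1$ we have
\[
  q'(s^2)=-\int_{[0,1]}\Big(1-\frac{1-\theta}{s}\Big)_+\dd\eta(\theta)\,v.
\]
By dominated convergence this is continuous in $s$ and tends to $-Bv=0$
as $s\to0$. Thus, $q$ is $C^1$ with $q(0)=q'(0)=0$, and
$f(\phi)=L\phi+q(\ell\phi(-1))$ has derivative $L$ at $0$.

Let $x(t)=t^2v$ for $t\leq0$ and $x(t)=0$ for $t\geq0$. At $t=1-s$ we
have $Lx_t=-q(s^2)$ and $\ell x(t-1)=s^2$. So $f(x_t)=0=\dot x(t)$ for
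all $t>0$. The segments $x_{1-s}$ have norm $s^2|v|$ and reach $0$ after
time $s$. Hence, \eqref{eq:dde} has extinction near $0$.

\emph{Case 2: some $T_t$ is not injective.} By scaling, \eqref{eq:lin}
has extinction near $0$. Consider the real measures with compact support
in $[0,\infty)$, and identify two of them if they agree on some interval
$[0,\sigma)$. The classes form a commutative ring $\mathcal A$ under
convolution. A class is non-zero if and only if its representatives have
$0$ in their support. Titchmarsh's theorem states that
$\min\supp(a*b)=\min\supp a+\min\supp b$ \cite[Theorem~4.3.3]{Ho90}.
Therefore $\mathcal A$ is an integral domain. Let
$\mu\in\mathcal A^{n\times n}$ be the image of $\eta$ under
$\theta\mapsto1-\theta$.

Suppose that $x$ solves \eqref{eq:semi} for $t\geq0$, with some $g$, that
$x_0\neq0$, and that $x$ vanishes for large $t$. Let
$a=\sup\{t:x(t)\neq0\}>-1$ and $u(s)=x(a-s)$. Then $u$ vanishes for
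$s\leq0$ and defines a non-zero element of $\mathcal A^n$. The equation
at time $a+1-s$ reads
\begin{equation}\label{eq:germ}
  (\mu*u)(s)=-g(x_{a+1-s})\quad\mbox{for small $s\geq0$.}
\end{equation}
For $g=0$ such a solution exists. Thus, $\mu$ is singular over the field
of fractions of $\mathcal A$. Clearing denominators, we find a row
vector $\zeta$ over $\mathcal A$ with $\zeta*\mu=0$ and some
$\zeta_j\neq0$. Now choose
\[
  g(\phi)=e_j\int_{-1}^0|\phi(\theta)|_2^2\,\dd\theta,\qquad f=L+g,
\]
where $e_j$ is the $j$th unit vector and $|\cdot|_2$ is the Euclidean
norm. If a non-zero solution of \eqref{eq:dde} reached $0$, then
\eqref{eq:germ} would give $\mu*u=-e_jb$ with
$b(s)=\int_0^s|u|_2^2$, which is positive for $s>0$. Convolving with
$\zeta$ gives $\zeta_j*b=0$. This is impossible in an integral domain.
\end{proof}

\section{The extended nonlinearity}\label{sec:ext}
From now on $B$ is regular. We would like to insert the past $Y\phi$
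into the nonlinearity, but $Y\phi$ is only a distribution.
Corollary~\ref{cor:transfer} allows us to change $g$ outside $K_r$. So
we look for a retraction of the distributions onto a set containing
$K_r$. Smoothing is of no use, because it changes the elements of $K_r$.
Instead, we follow the local averages of a distribution from coarse to
fine scales, and limit how far we may move at each scale.

Let $\D'_0=\D'((-1,0);\R^n)$, which contains $X$. Fix a smooth function
$\psi\geq0$ with compact support in $(-1,0)$ and integral $1$. For
$u\in\D'_0$, $\theta\in[-1,0]$ and $j\geq0$ define the averages
\[
  A_ju(\theta)=\int\psi(s)\,u\big((1-2^{-j})\theta+2^{-j}s\big)\,\dd s.
\]
This means that $u$ is applied to the test function
$t\mapsto2^j\psi(2^jt-(2^j-1)\theta)$. For fixed $j$ these test
functions depend continuously on $\theta$, and they are supported in one
compact subset of $(-1,0)$. Given $r>0$, set $S_{-1}u=0$ and
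\begin{equation}\label{eq:median}
  S_ju=\med\big(S_{j-1}u-2^{-j}r,\ A_ju,\ S_{j-1}u+2^{-j}r\big),\qquad
  R_ru=\lim_{j\to\infty}S_ju.
\end{equation}
Here $\med$ is the middle one of three numbers, taken for each $\theta$
and each component.

\begin{lemma}[Cut-off]\label{lem:cut}
The map $R_r:\D'_0\to X$ is well defined and has the following
properties.
\begin{itemize}
\item[\textup{(a)}] If $u^i\to u$ as distributions then
  $R_ru^i\to R_ru$ in $X$.
\item[\textup{(b)}] If $u-\hat u$ is a bounded continuous function then
  $\|R_ru-R_r\hat u\|\leq\sup|u-\hat u|$.
\item[\textup{(c)}] $R_ru=u$ for $u\in K_r$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $S_ju$ lies in $X$, and $\|S_ju-S_{j-1}u\|\leq2^{-j}r$. So the
limit exists in $X$, uniformly in $u$.

(a) A convergent sequence of distributions converges uniformly on
compact sets of test functions. Thus, $A_j$ is sequentially continuous
from $\D'_0$ to $X$. The same follows for $S_j$, and then for the
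uniform limit $R_r$.

(b) Let $d=\sup|u-\hat u|$. Then $\|A_ju-A_j\hat u\|\leq d$ for all $j$.
If each of three numbers changes by at most $d$, so does their median.
By induction, $\|S_ju-S_j\hat u\|\leq d$ for all $j$.

(c) For $u\in K_r$ we have $\|A_0u\|\leq r$. For $j\geq1$ the arguments
of $u$ in $A_ju$ and $A_{j-1}u$ differ by $2^{-j}|s-\theta|\leq2^{-j}$,
so $\|A_ju-A_{j-1}u\|\leq2^{-j}r$. By induction $S_ju=A_ju$, and
$A_ju\to u$.
\end{proof}

\begin{definition}\label{def:ext}
An \emph{extended nonlinearity with constant $\eps$} is a bounded,
sequentially continuous map $\tilde g:\D'_0\to\R^n$ such that
$|\tilde g(u)-\tilde g(\hat u)|\leq\eps\sup|u-\hat u|$ whenever
$u-\hat u$ is a bounded continuous function.
\end{definition}

If $g:X\to\R^n$ is bounded and has Lipschitz constant $\eps$, then
$g\circ R_r$ is an extended nonlinearity with the same constant, and it
agrees with $g$ on $K_r$.

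For $x\in\D'(\R;\R^n)$ let $x_t\in\D'_0$ be the restriction of
$x(t+\cdot)$ to $(-1,0)$. Given an extended nonlinearity $\tilde g$, we
write $G(x)(t)=\tilde g(x_t)$. This is a bounded continuous function of
$t$. If $x^i\to x$ as distributions then $G(x^i)\to G(x)$ pointwise and
boundedly. In particular, the equation
\begin{equation}\label{eq:ext}
  \dot x=\eta*x+G(x)
\end{equation}
makes sense in $\D'(\R;\R^n)$. If a solution agrees on $(-1,\infty)$
with a continuous function on $[-1,\infty)$, then this function is a
classical solution for $t\geq0$, that is,
$x_t=\Phi^{\tilde g}_tx_0$.

\begin{lemma}[Backward uniqueness]\label{lem:unique}
Let $\tilde g$ have constant $\eps<1/\beta$. Two solutions $x$, $\hat x$
of \eqref{eq:ext} that agree on a half-line $(b,\infty)$ are equal.
\end{lemma}
\begin{proof}
Suppose that $u=x-\hat x\in\D'_-$ is not zero, and let $a=\max\supp u$.
The continuous function $\nu=G(x)-G(\hat x)$ vanishes on $[a+1,\infty)$.
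On $(a,\infty)$ we have $\dot u=0$, and so $\eta*u=-\nu$ there.

Choose a continuous function $\nu_1$ with compact support that equals
$\nu$ on $[a+\frac12,\infty)$. Then $\eta*u+\nu_1$ is supported in
$(-\infty,a+\frac12]$. By Lemma~\ref{lem:lin}(a),
$u+\eta^{-1}*\nu_1$ is supported in $(-\infty,a-\frac12]$. Since
$\eta^{-1}$ is a measure, $u$ is a continuous function on
$(a-\frac12,\infty)$.

Let $d$ be the maximum of $|u|$ on $[a-1/k,a]$, with $k\geq3$ as in
\eqref{eq:kappa}. For $t\in(a+1-1/k,a+1]$ the equation $\eta*u=-\nu$ now
holds pointwise:
\[
  u(t-1)=-B^{-1}\left[L_0u_t+\nu(t)\right].
\]
The segment $u_t$ vanishes on $[-1+1/k,0]$ and has norm at most $d$. In
particular, $|\nu(t)|\leq\eps d$. It follows that $d\leq\kappa d$, so
$d=0$. This contradicts the definition of $a$.
\end{proof}

\subsection{Construction of the conjugacy}
We will obtain surjectivity from compactness, in the following form.

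\begin{lemma}\label{lem:homeo}
Let $\Par$ be a compact metric space, and let $W:\Par\times X\to X$ be
continuous and map bounded sets to relatively compact sets. Assume that
$\|W(\alpha,\phi)\|\leq C+\frac12\|\phi\|$, and that each map
$H_\alpha=I+W(\alpha,\cdot)$ is injective. Then
$(\alpha,\phi)\mapsto(\alpha,H_\alpha\phi)$ is a homeomorphism of
$\Par\times X$.
\end{lemma}
\begin{proof}
For $\chi\in X$ the map $\phi\mapsto\chi-W(\alpha,\phi)$ sends the ball
of radius $2(C+\|\chi\|)$ into itself. By Schauder's theorem it has a
fixed point, so $H_\alpha$ is surjective. If $\alpha_i\to\alpha$ and
$H_{\alpha_i}\phi_i\to\chi$, then the $\phi_i$ are bounded. Hence, the
sequence $\phi_i=H_{\alpha_i}\phi_i-W(\alpha_i,\phi_i)$ is relatively
compact. Its only possible accumulation point is $H_\alpha^{-1}\chi$.
\end{proof}

Let $L$ be hyperbolic. Then, for every bounded continuous
$\nu:\R\to\R^n$, the equation
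\begin{equation}\label{eq:inhom}
  \dot w(t)=Lw_t+\nu(t)
\end{equation}
has exactly one bounded solution $w=\G\nu$ on $\R$, and
$\sup|w|\leq M\sup|\nu|$ with a constant $M$ \cite[\S9.1]{HL93}.

\begin{theorem}[Linearization]\label{thm:hg}
Let $L$ be hyperbolic and atomic at $-1$. Let $g:X\to\R^n$ be bounded,
with $g(0)=0$ and Lipschitz constant $\eps<\min\{1/\beta,1/M\}$. Then
every bounded subset of $X$ is contained in an open neighborhood $U$ of
$0$ on which a homeomorphism $h$ with $h(0)=0$ conjugates $\Phi^g$ to
$T$.
\end{theorem}
\begin{proof}
By \eqref{eq:bilip} we can choose $r$ so large that $U=U_g(r)$ contains
the given set. Let $\tilde g=g\circ R_r$. In view of
Corollary~\ref{cor:transfer} it is enough to find a homeomorphism $H$ of
$X$ with
\begin{equation}\label{eq:goal}
  H(0)=0,\qquad HT_t=\Phi^{\tilde g}_tH\quad\mbox{for all $t\geq0$.}
\end{equation}
Then $h=H^{-1}\Theta$ is the required conjugacy.

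\emph{Definition of $H$.} We use Palmer's fixed point equation
\cite{P73}, with the distribution $Y\phi$ in the role of the linear
solution. For $\phi\in X$ the map $w\mapsto\G\,G(Y\phi+w)$ is a
contraction, with constant $\eps M$, on the bounded continuous functions
on $\R$. Let $w^\phi$ be its fixed point, and set
\begin{equation}\label{eq:H}
  x^\phi=Y\phi+w^\phi,\qquad H\phi=\phi+w^\phi_0.
\end{equation}
Then $x^\phi$ solves \eqref{eq:ext}, and
$x^\phi_t=\Phi^{\tilde g}_tH\phi$ for $t\geq0$. Replacing $\phi$ by
$T_t\phi$ translates $Y\phi$ by $t$. Both $\G$ and $G$ commute with
translations, so $w^\phi$ is translated by $t$ as well. Thus,
$HT_t\phi=x^\phi_t$. Moreover, $w^\phi=0$ for $\phi=0$, because
$\tilde g(0)=0$. This proves \eqref{eq:goal}.

\emph{Compactness and continuity.} Since $\tilde g$ is bounded, $w^\phi$
and $\dot w^\phi$ are bounded uniformly in $\phi$. So the range of $H-I$
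is relatively compact. Let $\phi_i\to\phi$. Every subsequence of
$w^{\phi_i}$ has a further subsequence that converges locally uniformly
to a bounded function $w$. Along it, $Y\phi_i+w^{\phi_i}\to Y\phi+w$ as
distributions. By dominated convergence, $w$ solves \eqref{eq:inhom}
with $\nu=G(Y\phi+w)$. Hence, $w=w^\phi$, and $H\phi_i\to H\phi$.

\emph{Injectivity.} If $H\phi=H\hat\phi$ then $x^\phi$ and
$x^{\hat\phi}$ agree on $(-1,\infty)$. By Lemma~\ref{lem:unique} they
agree on $\R$. Therefore
$w^\phi=\G\,G(x^\phi)=\G\,G(x^{\hat\phi})=w^{\hat\phi}$, and
\eqref{eq:H} gives $\phi=\hat\phi$.

Lemma~\ref{lem:homeo} now shows that $H$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of the Main Result]
Assume (a), and let $f$ be as in (b). On a small ball
$\|\phi\|\leq\delta$ the map $f-L$ has a Lipschitz constant
$\eps<\min\{1/\beta,1/M\}$. Truncating each component of $\phi(\theta)$
to $[-\delta,\delta]$ is a retraction of $X$ onto this ball with
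Lipschitz constant $1$. Let $g$ be the composition of $f-L$ with this
retraction. Apply Theorem~\ref{thm:hg} and restrict $h$ to the set where
$\|\phi\|<\delta$. This proves (b). The converse is
Theorem~\ref{thm:obstr}.
\end{proof}

\section{Non-hyperbolic equilibria and parameters}\label{sec:center}
Let $L$ be atomic at $-1$, but not necessarily hyperbolic. We consider a
family
\begin{equation}\label{eq:family}
  \dot x(t)=Lx_t+g(\alpha,x_t),\qquad g(0,0)=0,
\end{equation}
with semiflows $\Phi^\alpha$. The parameter $\alpha$ lies in a closed
ball $\Par\subset\R^p$ around $0$. We assume that $g$ is continuous on
$\Par\times X$, bounded by a constant $N$, and Lipschitz in $\phi$ with a
small constant $\eps$. Every $C^1$ family has this form near an
equilibrium after a cut-off. Any cut-off is allowed, in particular those
that lead to smooth center manifolds.

We need the following standard facts (\cite[Chapters 7 and 9]{HL93},
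\cite[Chapter IX]{DGLW95}). The space $X=X_s\oplus X_c\oplus X_u$ splits
into the stable, center and unstable subspaces of $T$, with projections
$P_s$, $P_c$, $P_u$. The spaces $X_c$ and $X_u$ are finite-dimensional
and consist of smooth functions, and $T$ extends to a group on them.
Choose $\gamma>0$ such that all characteristic roots with
$|\operatorname{Re}\lambda|\leq\gamma$ are imaginary, and set
\[
  \omega_s(t)=e^{-\gamma t},\qquad\omega_c(t)=e^{\gamma|t|},\qquad
  \omega_u(t)=e^{\gamma t}.
\]
For $i\in\{s,c,u\}$ let $\Bs_i$ be the space of continuous functions on
$\R$ with finite norm $\|w\|_i=\sup_t\|w_t\|/\omega_i(t)$. There is a
constant $M\geq1$ with the following properties.
\begin{enumerate}
\item We have $\|T_tP_i\|\leq M\omega_i(t)$ for $t\geq0$ if $i=s$, for
  $t\leq0$ if $i=u$, and for all $t$ if $i=c$.
\item If $\nu$ is continuous and $|\nu|\leq C\omega_i$, then
  \eqref{eq:inhom} has exactly one solution $w=\G_i\nu$ in $\Bs_i$, where
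  for $i=c$ we add the condition $P_cw_0=0$. This solution satisfies
  $\|w\|_i\leq MC$.
\end{enumerate}

Let $\eps M<1$. For $v\in X_c$ the contraction principle gives exactly
one solution $x^c\in\Bs_c$ of \eqref{eq:family} with $P_cx^c_0=v$:
\begin{equation}\label{eq:xc}
  x^c=Yv+w^c,\qquad w^c=\G_c\big[t\mapsto g(\alpha,x^c_t)\big],\qquad
  \|w^c\|_c\leq MN.
\end{equation}
The segments $x^c_0$ form the \emph{center manifold}. It is invariant,
because $\Bs_c$ is invariant under translations. In the coordinate $v$
the flow on it is $\Psi^\alpha_tv=P_cx^c_t$.

\begin{theorem}[Reduction principle]\label{thm:red}
Let $L$ be atomic at $-1$, and let $\eps$ be sufficiently small,
depending only on $L$. Then there is a homeomorphism
$(\alpha,\phi)\mapsto(\alpha,h_\alpha\phi)$ between neighborhoods of
$(0,0)$ in $\Par\times X$, with $h_0(0)=0$, such that each $h_\alpha$
conjugates $\Phi^\alpha$ to the product semiflow
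\[
  \Pi^\alpha_t\phi=\Psi^\alpha_tP_c\phi+T_t(P_u+P_s)\phi.
\]
\end{theorem}
\begin{proof}
\emph{Choice of the extension.} We extend $g$ in a way that does not
change the center manifold. A basis of $X_c$ has a dual basis consisting
of test functions on $(-1,0)$. This defines a continuous projection
$Q:\D'_0\to X_c$. Its norm $\|Q\|$ on bounded continuous functions is
finite. A point $x^c_0$ of a center manifold satisfies
$(I-Q)x^c_0=(I-Q)w^c_0$. By \eqref{eq:xc} and \eqref{eq:inhom}, this is
bounded in $C^1$ uniformly in $\alpha$ and $v$. So we can choose $r$ such
that $I-Q$ maps $K_1$ and all center manifolds into $K_r$. Then
\[
  \tilde g(\alpha,u)=g\big(\alpha,\ Qu+R_r(u-Qu)\big)
\]
agrees with $g$ on $K_1$ and on the center manifolds. It is jointly
sequentially continuous. For each $\alpha$ it is an extended
nonlinearity with constant $\tilde\eps=(1+2\|Q\|)\eps$. We require that
$\tilde\eps<1/\beta$ and $\tilde\eps\leq1/(8M^2)$. By
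Corollary~\ref{cor:transfer}, it remains to conjugate $\Pi^\alpha$ to the
semiflow $\tilde\Phi^\alpha$ belonging to $\tilde g$. We do this on all
of $X$, and omit $\alpha$ from the notation $G$.

\emph{Definition of $H_\alpha$.} For $\phi\in X$ let $x^c$ be given by
\eqref{eq:xc} with $v=P_c\phi$. It also solves \eqref{eq:ext}. Let
$y^u=YP_u\phi$, which is a smooth function, and $y^s=YP_s\phi$, which is
a distribution. We add these two components one after the other, by
Lyapunov--Perron equations:
\begin{align}
  x^u&=x^c+y^u+w^u,&w^u&=\G_u\left[G(x^u)-G(x^c)\right],\label{eq:xu}\\
  x^s&=x^u+y^s+w^s,&w^s&=\G_s\left[G(x^s)-G(x^u)\right].\label{eq:xs}
\end{align}
These are fixed point problems for $w^u\in\Bs_u$ and $w^s\in\Bs_s$. In
both, the term in square brackets is bounded by
\[
  \left(2N+\tilde\eps M\|\phi\|+\tilde\eps\|w^i\|_i\right)\omega_i(t).
\]
On the half-line where $\omega_i\geq1$ this follows from
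$|\tilde g|\leq N$. On the other half-line it follows from the Lipschitz
condition and property 1. Both problems are contractions with constant
$\tilde\eps M\leq\frac18$. Their solutions satisfy
$\|w^i\|_i\leq4MN+\frac14\|\phi\|$. Consequently,
\[
  H_\alpha\phi:=x^s_0=\phi+w^c_0+w^u_0+w^s_0
  \quad\mbox{satisfies}\quad
  \|H_\alpha\phi-\phi\|\leq9MN+\tfrac12\|\phi\|.
\]
Adding the equations shows that $x^u$ and $x^s$ solve \eqref{eq:ext}.
Replacing $\phi$ by $\Pi^\alpha_t\phi$ translates $x^c$, $y^u$ and $y^s$
by $t$. By uniqueness it also translates $w^u$ and $w^s$. Thus,
$H_\alpha\Pi^\alpha_t=\tilde\Phi^\alpha_tH_\alpha$. Also, $H_0(0)=0$.

\emph{Compactness and continuity.} Each $w^i$ solves \eqref{eq:inhom}
with $|\nu|\leq2N$. So, for $\phi$ in a bounded set, the $w^i$ are
bounded in $C^1$ on compact intervals, uniformly in $\alpha$. This gives
the compactness required in Lemma~\ref{lem:homeo}. Along a convergent
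sequence of pairs $(\alpha,\phi)$, any locally uniform limits of $w^c$,
$w^u$ and $w^s$ lie in $\Bs_c$, $\Bs_u$ and $\Bs_s$. By dominated
convergence they solve \eqref{eq:xc}, \eqref{eq:xu} and \eqref{eq:xs}
for the limiting pair. Since these problems have unique solutions,
$H_\alpha\phi$ is jointly continuous.

\emph{Injectivity.} Let $H_\alpha\phi=H_\alpha\hat\phi$, and mark the
objects belonging to $\hat\phi$ by a hat. Lemma~\ref{lem:unique} gives
$x^s=\hat x^s$. Consider $d=x^u-\hat x^u$. For $t\leq0$ we have
$\|d_t\|=O(e^{\gamma|t|})$ by \eqref{eq:xu}. For $t\geq0$ we have
$d_t=(\hat y^s+\hat w^s-y^s-w^s)_t=O(e^{-\gamma t})$. Hence,
$d\in\Bs_s$, and $d=\G_s[G(x^u)-G(\hat x^u)]$. This implies
$\|d\|_s\leq\tilde\eps M\|d\|_s$, so $d=0$. Now \eqref{eq:xs} gives
$w^s=\hat w^s$ and then $y^s=\hat y^s$.

Next, consider $d=x^c-\hat x^c$. It is $O(e^{\gamma t})$ for $t\geq0$.
It also equals $\hat y^u+\hat w^u-y^u-w^u$, which is $O(e^{\gamma t})$
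for $t\leq0$. Hence, $d\in\Bs_u$, and $d=0$ by the same argument. Now
\eqref{eq:xu} gives $w^u=\hat w^u$ and then $y^u=\hat y^u$. Thus, all
three components of $\phi$ and $\hat\phi$ agree.

Lemma~\ref{lem:homeo} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}
The Hartman--Grobman theorem holds on the whole phase space of a DDE,
for all $C^1$ nonlinearities, exactly when the linear part is atomic at
the largest delay. Under the same condition the reduction principle
holds at non-hyperbolic equilibria. The missing backward solutions are
therefore no obstruction to linearization.

Our construction provides no regularity of the conjugacy beyond
continuity. The reason is that the order of the distribution $Y\phi$
generally grows as one goes further into the past. Also,
Theorem~\ref{thm:obstr} produces only one bad nonlinearity for each
singular $B$. Equations with singular $B$ and additional structure may
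still be linearizable, and Appendix~\ref{sec:gen} gives one such class
on its natural state space.

We leave open whether backward uniqueness for both the equation and its
linearization is sufficient when $B$ is singular. We also do not treat
periodic orbits of autonomous equations or state-dependent delays.

\appendix
\section{Equations of higher order with periodic coefficients}\label{sec:gen}
Let $m\geq1$, and let $C_1,\ldots,C_{m-1}$ be constant matrices. Consider
\begin{equation}\label{eq:gen}
  \mathsf Dx(t)=f(t,x_t),\qquad
  \mathsf D=\frac{\dd^m}{\dd t^m}+\sum_{i=1}^{m-1}C_i\frac{\dd^i}{\dd t^i}.
\end{equation}
We assume that $f$ and $D_\phi f$ are continuous and $\tau$-periodic in
$t$, and that $f(t,0)=0$. The state at time $t$ is
$(x_t,\dot x(t),\ldots,x^{(m-1)}(t))\in Z=X\times\R^{n(m-1)}$, with
derivatives taken from the right. Let $B(t)$ be the matrix associated
with $L(t)=D_\phi f(t,0)$ by \eqref{eq:L}.

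\begin{theorem}\label{thm:gen}
Assume that $B(t)$ is regular for all $t$, and that
$\mathsf Dy(t)=L(t)y_t$ has no Floquet multiplier of modulus $1$. Then
there is a homeomorphism $h$ between neighborhoods of $0$ in $Z$, with
$h(0)=0$, that conjugates the period map of \eqref{eq:gen} to the
monodromy operator. If $f$ does not depend on $t$, then $h$ conjugates
the semiflows.
\end{theorem}
\begin{proof}
\emph{Smooth coefficients.} By Floquet theory
\cite[Chapters 8 and 9]{HL93}, the equation
$\mathsf Dw(t)=L(t)w_t+\nu(t)$ has exactly one bounded solution for each
bounded continuous $\nu$. This solution and its first $m$ derivatives
are bounded by $M\sup|\nu|$. The Fej\'er means of $L(\cdot)$ converge
uniformly in the operator norm. They are finite sums
$\bar L(t)=\sum_jc_j(t)L_j$, where the $c_j$ are smooth periodic scalar
functions and the $L_j$ are constant functionals with measures $\eta_j$.

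If $\bar L$ is close to $L$ then its atom $\bar B(t)$ satisfies
$|\bar B(t)^{-1}|\leq\beta:=2\max_s|B(s)^{-1}|$. By a Neumann series,
the statement about bounded solutions holds for $\bar L$ with constant
$2M$. Near $0$, both $f-\bar L$ and $L-\bar L$ have Lipschitz constant
$\eps<\min\{1/\beta,1/(2M)\}$. So it is enough to conjugate
\[
  \mathsf Dx(t)=\bar L(t)x_t+g(t,x_t)
\]
to the same equation with $g=0$, for periodic $g$ with $g(t,0)=0$ and
Lipschitz constant $\eps$. After truncation, $g$ is globally defined and
bounded. In the autonomous case we take $\bar L=L$.

\emph{Linear continuation.} The operator
$\mathcal Lu=\sum_jc_j\,(\eta_j*u)$ acts on distributions. It factors as
$(\mathcal Lu)(t)=\bar B(t)\,[(I-\rho)u](t-1)$, where
\[
  \rho u=\sum_jb_j\,(\rho_j*u),\qquad
  b_j(t)=-c_j(t+1)\bar B(t+1)^{-1},\qquad
  \rho_j=\delta_{-1}*\eta_j|_{[0,1)}.
\]
The transpose $\rho^T$ acts on the smooth functions $\psi$ whose support
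is bounded below, and $(\rho^T\psi)(t)$ involves only values of $\psi$
to the left of $t$. With respect to the seminorm
$\max_{i\leq l}\sup_{t\leq b}e^{-\omega t}|\psi^{(i)}(t)|$, its norm is
at most a constant (depending on $l$) times
$\sum_j\int e^{\omega s}\dd|\rho_j|(s)$. This is less than $1$ for large
$\omega$, since the $\rho_j$ are carried by $[-1,0)$. Hence, the Neumann
series for $I-\rho^T$ converges locally uniformly with all derivatives.

By transposition, $I-\rho$ has an inverse on $\D'_-$ that does not
increase $\max\supp$. This inverse is continuous along sequences whose
supports have a common upper bound. It preserves continuous functions,
because the same estimate holds for $\rho$ in the seminorms
$\sup_{t\geq b}e^{\omega t}|u(t)|$. Thus, $\mathcal L^{-1}$ exists on
$\D'_-$, preserves continuous functions, and lowers $\max\supp$ by at
least $1$. The locally finite sum
$-\sum_{j\geq0}(\mathcal L^{-1}\mathsf D)^j\mathcal L^{-1}$ inverts
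$\mathsf D-\mathcal L$. These two operators replace convolution with
$\eta^{-1}$ and $E$. With them, the formula in the proof of
Lemma~\ref{lem:lin}(b) defines a continuous linear map $Y$ on $Z$.

\emph{Backward steps.} Choose $k$ such that \eqref{eq:kappa} holds with
$\sum_j\max|c_j|\,|\eta_j|$ in place of $|\eta|$. The proofs of Lemmas
\ref{lem:one} and \ref{lem:unique} use the term $\dot x$ only as known
data, or through the fact that it vanishes where $x$ does. So they apply
with $\mathsf Dx$ in its place. In Lemma~\ref{lem:one}, the state at time
$0$ now corresponds to the segment $z=x_1\in C^m$, subject to
$\mathsf Dz(0)=\bar L(1)z+g(1,z)$. The additional components of this
state are $\dot z(-1),\ldots,z^{(m-1)}(-1)$.

\emph{The conjugacy.} Set $\tilde g(t,u)=g(t,R_1u)$, and define $\Theta$
near $0$ as in Corollary~\ref{cor:transfer}, using the $C^m$ norm. A
solution with a small initial state has $x_t\in K_1$ for all
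$t\in[1,\tau+1]$. It therefore solves both equations for these $t$, and
$\Theta$ conjugates the two period maps near $0$.

Finally, define $w^\phi$ as in the proof of Theorem~\ref{thm:hg}, and let
$H\phi$ be the sum of $\phi$ and the state of $w^\phi$ at time $0$. The
first $m$ derivatives of $w^\phi$ are uniformly bounded, so $H-I$ has
relatively compact range in $Z$. The arguments given there for
continuity, injectivity and surjectivity apply unchanged. All operators
involved commute with translation by $\tau$. Hence, $H$ conjugates the
monodromy operator of $\bar L$ to the period map belonging to
$\tilde g$. In the autonomous case they commute with all translations,
so $H$ and $\Theta$ conjugate the semiflows.
\end{proof}

\end{document}
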